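\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Covering space with spheres of several sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic density of the thinnest covering of $\R^n$ by balls of
$m$ sizes, for every $m\geq2$. Equal balls are known to require a density
between $cn$ and about $(n\ln n)/2$. For two sizes, the optimum is
$(1+o(1))\ln n$. For three sizes, it is $\ln\ln n+1+o(1)$, and each further
size adds one more logarithm. Consecutive radii need only differ by a factor of
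$n^{1/2+o(1)}$, and the exponent $1/2$ cannot be lowered even if all
intermediate radii are allowed. The lower bounds hold for arbitrary coverings
and are derived from a one-sided Gaussian correlation inequality.
\end{abstract}

\section{Introduction}

\textit{Covering density.} Let $R\subset(0,1]$ be a set of radii bounded away
from $0$. Consider a locally finite family of closed balls $B$ that have radii
in $R$ and cover $\R^n$. Its density is
\[
\liminf_{T\to\infty}\;(2T)^{-n}\sum_B\left|B\cap[-T,T]^n\right|,
\]
where $|\cdot|$ denotes volume. Let $\vartheta_n(R)$ be the infimum of these
densities. We can retain the balls that meet a large cube and repeat them
periodically, so periodic coverings give the same infimum. The optimal density
for $m$ sizes is
\[
\vartheta_n^{(m)}=\inf\{\vartheta_n(R):R\text{ has at most }m\text{ elements}\}.
\]
Throughout, $C$ denotes absolute constants, and $o(1)$ refers to $n\to\infty$.

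\textit{Equal balls.} Rogers \cite{rog} covered $\R^n$ by translates of any
convex body with density $(1+o(1))n\ln n$. This order is necessary for some
bodies \cite{oai}. For balls, the bounds of Coxeter, Few and Rogers \cite{cfr}
and of Dumer \cite{dum} give
\begin{equation}
(e^{-3/2}+o(1))\,n\leq\vartheta_n^{(1)}\leq(1/2+o(1))\,n\ln n.\label{equal}
\end{equation}
Dumer's factor $1/2$ comes from the fact that a displacement of length
$o(n^{-1/2})$ in a typical direction rarely takes a point out of a unit ball.
Bukh, Gao, Liu, Pikhurko and Sun \cite{bukh} showed that independent uniform
centers cannot give a smaller factor.

\textit{Unequal balls.} L. Fejes T\'oth and Moln\'ar \cite{ftm} asked how thin
a covering of the plane can be if the radii range over a given interval. Florian
\cite{flo} treated two sizes; see \cite{dor} for later work. In any fixed
dimension, Vitali's argument shows that the density tends to $1$ as more and
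more sizes are allowed. We are not aware of earlier asymptotic results for
growing $n$.

We do not narrow the gap in (\ref{equal}). Instead, we solve the problem
asymptotically for every other number of sizes. For $a\geq1$, put
\[
L_0(a)=a,\qquad L_{k+1}(a)=1+\ln L_k(a).
\]
For fixed $k\geq2$, the number $L_k(n)$ is the $k$-fold logarithm of $n$ plus
$1+o(1)$.

\begin{theorem}\label{th:m}
Coverings of $\R^n$ by balls of two sizes satisfy
\[
\ln n-C\sqrt{\ln n}\leq\vartheta_n^{(2)}\leq\ln n+\ln\ln n+C
\]
for large $n$. Uniformly over all $m\geq3$,
\[
\vartheta_n^{(m)}=L_{m-1}(n)+o(1).
\]
In particular, $\vartheta_n^{(3)}=\ln\ln n+1+o(1)$ and
$\vartheta_n^{(4)}=\ln\ln\ln n+1+o(1)$.
\end{theorem}

The next theorem concerns a whole interval of radii. It shows that each factor
of $n^{1/2}$ in their range is worth one additional size. Thus, the scale
$n^{-1/2}$ of \cite{dum} also constrains coverings that are not random.

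\begin{theorem}\label{th:range}
Fix $\alpha\in(0,1)$. For an integer $k\geq0$, let $\rho=n^{-(k+\alpha)/2}$ and
$\vartheta=\vartheta_n([\rho,1])$. Then
\[
\begin{array}{ll}
\vartheta\geq n^{1-\alpha-o(1)}, & k=0,\\[2pt]
(1-\alpha-o(1))\ln n\leq\vartheta\leq(1+o(1))\ln n,\quad & k=1,\\[2pt]
\vartheta=\ln\ln n+O_\alpha(1), & k=2,\\[2pt]
\vartheta=L_k(n)+o(1), & \text{uniformly over }k\geq3.
\end{array}
\]
\end{theorem}

As a consequence, we obtain a sharp quantitative form of Vitali's argument. Let
$\ln^*n$ be the least $k$ for which the $k$-fold logarithm of $n$ is at most $1$.

\begin{corollary}\label{cor}
Fix $\delta\in(0,1/2)$ and let $n$ be large. The least number of sizes with
$\vartheta_n^{(m)}\leq1+\delta$ is
\[
m=\ln^*n+2/\delta+O(\ln(1/\delta)).
\]
The supremum of those $\rho$ for which $\vartheta_n([\rho,1])\leq1+\delta$ is
$n^{-m/2+O(1)}$.
\end{corollary}

The main work lies in the lower bounds. These need the exact exponential rate at
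which balls can reduce the uncovered volume. For equal balls, this question was
raised by Erd\H{o}s, Few and Rogers \cite{efr}. Hoehner and Kur \cite{hk} used
\v{S}id\'ak's inequality \cite{sid} to answer it for $\exp(o(\sqrt n))$ equal
spherical caps of total measure one that come in antipodal pairs. We follow their
use of Gaussian correlation. However, our balls have no symmetry, their radii
vary by a factor of almost $\sqrt n$, and we must measure their effect on the set
already left uncovered by larger balls.

\section{Preliminaries: nested coverings}\label{s:2}

Both bounds rest on the identity
\begin{equation}
1+\ln a=\min_{\lambda\geq0}\left(\lambda+ae^{-\lambda}\right),\qquad a\geq1,
\label{id}
\end{equation}
in which the minimum is attained at $\lambda=\ln a$.

\textit{A simple design.} Take any periodic covering of density $a$. Place unit
balls at random with density $\lambda=\ln a$. On average, they miss a fraction
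$e^{-\lambda}$ of the space. Now shrink the given covering and retain only the
balls that meet the missed set. As the scale tends to $0$, the total expected
density tends to $1+\ln a$. Hence
\[
\vartheta_n^{(m)}\leq L_{m-1}\big(\vartheta_n^{(1)}\big).
\]
Repairing a random partial covering is a standard idea; see \cite{rog}, and
\cite{ksv} for a recursive version. The same design works for homothets of any
convex body. Together with Rogers' bound and Theorem \ref{th:m}, this shows that
the ball is asymptotically a worst convex body for every $m\geq2$.

The next lemma brings the ratio of consecutive radii down to $n^{1/2+o(1)}$. As
in \cite{dum}, we do so by considering typical displacements in place of the
worst ones.

\begin{lemma}\label{lm:up}
Let $q=1/(\sqrt n\ln^3n)$, $A=24n\ln n$ and $1\leq k\leq\ln\ln n$. For large $n$,
\[
\vartheta_n(\{1,q,\ldots,q^k\})\leq L_k(A)+C/\ln n.
\]
\end{lemma}

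\pf Let $\eps=\ln^{-2}n$ and $\delta=2\exp\{-(\ln^2n)/8\}$. For a ball $B$ of
radius $r$ and $i=1,2,3$, define its $i$-core as the concentric ball of radius
$r(1-i\eps/n)$. Each core has volume at least $(1-3\eps)|B|$.

Let $v$ be uniform in a ball of radius at most $qr$ centered at the origin. For a
unit vector $u$, we have $\P\{\langle u,v\rangle\geq tqr\}\leq e^{-nt^2/2}$.
Thus, $|\langle u,v\rangle|\leq\eps r/(2n)$ with probability at least $1-\delta$.
If $\|z\|\geq r/2$ and $u=z/\|z\|$, then
\[
0\leq\|z+v\|-\|z\|-\langle u,v\rangle\leq q^2r\leq\eps r/(2n).
\]
This gives the following property.

\smallskip
$(*)$ The displacement $v$ takes a given point of the $(i+1)$-core outside the
$i$-core with probability at most $\delta$. The same bound holds for taking a
given point from outside the $i$-core into the $(i+1)$-core.
\smallskip

We work on a large torus and proceed in three stages.

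A. For $0\leq j<k$, take independent Poisson families of balls of radius $q^j$
and density $\lambda_j=\ln L_{k-1-j}(A)$. Put $S_j=\sum_{i<j}\lambda_i$, so that
$S_k\leq2\ln n$. Discard each ball whose center lies in the $3$-core of a larger
ball, whether or not the latter is discarded. A ball of radius $q^j$ is kept with
probability at most $e^{-(1-3\eps)S_j}\leq(1+C/\ln n)e^{-S_j}$.

Let $H$ be the set of points that lie in no $2$-core of a kept ball. Suppose that
$z\in H$ lies in the $2$-core of some ball, and let $B'$ be a largest such ball.
Then $B'$ was discarded. So its center lies in the $3$-core of a larger ball $B$,
and $z$ is outside the $2$-core of $B$. By $(*)$, the expected number of such
pairs $(B,B')$ is at most $\delta S_k^2$. Therefore,
\[
\P\{z\in H\}\leq(1+C/\ln n)e^{-S_k}+\delta S_k^2.
\]

B. Let $r=q^k$ and $r'=r(1-1/n)$. Take a new Poisson process that has on average
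$8n\ln n$ points in a ball of radius $r'$. The balls of radius $r$ around these
points have density at most $A$. Keep those centered in $H$. By (\ref{id}),
\[
\sum_{j<k}\lambda_je^{-S_j}+Ae^{-S_k}=L_k(A)=\lambda_0+1.
\]
The term $j=0$ incurs no error. Thus, all the balls kept so far have expected
density at most $L_k(A)+C/\ln n$.

C. Take the cubic lattice with spacing $2rn^{-3/2}$, which has covering radius
$r/n$. Call a lattice point $y$ bad if no kept ball contains the ball of radius
$r/n$ around $y$. A bad point lies in no $1$-core of a ball kept at stage A.

For a ball $B$ of stage A, let $p_B$ be the fraction of the $r'$-ball around $y$
that lies in the $2$-core of $B$. Let $X$ be the sum of $p_B$ over all $B$ whose
$1$-cores miss $y$. By $(*)$, each term is at most $\delta$, and
$\E X\leq\delta S_k$. The exponential formula for Poisson sums gives
$\E e^{X/\delta}\leq e^{2S_k}$, so
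\[
\P\{X\geq1/2\}\leq\exp\{2S_k-1/(2\delta)\}\leq n^{-4n}.
\]
If $X<1/2$ and $y$ lies in no $1$-core of a ball kept at stage A, then $H$
contains half of the $r'$-ball around $y$. Stage B misses this half with
probability at most $n^{-4n}$. Hence $y$ is bad with probability at most
$2n^{-4n}$. We add a ball of radius $r$ at every bad point. This completes the
covering at an expected extra density of at most $2n^{-4n}n^{3n/2}$. Some outcome
has density no greater than the expected one. \done

\section{Lower bound for an arbitrary covering}\label{s:3}

\textit{Parameters.} In this section, $n$ is large and
\[
D=\exp\sqrt{\ln n},\qquad\eta=D^{-5}.
\]
Note that $D$ grows faster than any power of $\ln n$ and slower than any power of
$n$. All our lower bounds follow from one statement.

\begin{theorem}\label{th:low}
Let $0\leq k\leq\ln\ln n$ and $R\subseteq I_0\cup\dots\cup I_k$, where the closed
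intervals $I_g$ satisfy $\max I_g\leq\min I_{g+1}$. Put
\[
w_g=\frac{\max I_g}{\min I_g},\qquad N_g=\frac{n}{w_g^2D^{12}},
\]
and suppose that $N_g\geq D$ for all $g$. Then
\[
\vartheta_n(R)\geq\left(1-C/\sqrt{\ln n}\right)L_k(N_0/2).
\]
\end{theorem}

\textit{Outline of the proof.} We look for an uncovered point by making Gaussian
steps of decreasing length. Long steps serve to avoid large balls, and short
steps serve to avoid small ones.

1. At a given step, the large balls can be replaced by half-spaces. Lemma
\ref{lm:gauss} shows that half-spaces can be treated as independent, at the price
of slightly changing the normal distribution.

2. The smaller balls from the same interval $I_g$ are represented by a penalty
function, which records the cost of avoiding them later. This function is not
convex. However, a truncated version is nearly convex when $w_g$ is well below
$\sqrt n$ (Lemmas \ref{lm:cut} and \ref{lm:psi}). This is the source of the
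exponent $1/2$.

3. These estimates combine into one inequality per step (Lemma \ref{lm:step}).
Roughly speaking, balls of density $\lambda$ from one interval cannot reduce an
uncovered fraction $U$ below $Ue^{-\lambda/U}$, up to an error of $e^{-N_g}$.

4. Finally, we apply (\ref{id}) once for each interval.\medskip

\textit{Main proofs.} Let $\gamma$ be a standard normal variable with density
$\varphi$ and distribution function $\Phi$. Let $G$ be a standard Gaussian vector
in $\R^n$. Define
\[
\zeta(a)=a+\frac{\varphi(a)}{\Phi(a)}=\E[\,a-\gamma\mid\gamma<a\,],\qquad
Z=\zeta(\gamma).
\]
The function $\zeta$ is positive. It is strictly increasing, since
$\zeta'(a)=\mathrm{Var}[\gamma\mid\gamma<a]$. Also, $\zeta(a)\leq a+e^{-a^2/2}$
for $a\geq0$. Hence
\begin{equation}
Z\leq\max(\gamma,\tau/4)+e^{-\tau^2/32},\qquad\tau\geq0.\label{Z}
\end{equation}
It follows that for all $\tau>0$,
\begin{equation}
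\E e^{\tau Z-\tau^2/2}\leq1+C\min(\tau,1/\tau).\label{mgf}
\end{equation}
Indeed, for $\tau\leq1$ we use $Z\leq|\gamma|+1$. For $\tau\geq1$, inequality
(\ref{Z}) bounds the left side by
$(1+e^{-\tau^2/4})\exp\{\tau e^{-\tau^2/32}\}$.

The following lemma is a one-sided relative of \v{S}id\'ak's inequality. The idea
of replacing symmetry by a centering condition comes from Nakamura and Tsuji
\cite{nt}. Mulgund \cite{mul} used exponential tilts to achieve this centering
for half-spaces. We give a direct proof of the form that we need.

\begin{lemma}\label{lm:gauss}
Let $V:\R^n\to[0,\infty)$ be such that $V(y)+\eta\|y\|^2/2$ is convex, and put
$b=(1-\eta)^{-1/2}$. For any finite collection of unit vectors $u_i$ and
nonincreasing functions $f_i:\R\to[0,1]$,
\[
\E\Big[e^{-V(G)}\prod_if_i(\langle u_i,G\rangle)\Big]\geq
e^{-\E V(G)}\prod_i\E f_i(bZ).
\]
\end{lemma}

\pf Each $f_i$ is an average of the indicators of its superlevel sets. So it
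suffices to treat indicators of half-lines $(-\infty,b\kappa_i)$. Since $Z>0$, we
may assume that all $\kappa_i>0$.

Call a function $h\geq0$ admissible if it is positive near the origin and
$h(y)\exp\{\|y\|^2/(2b^2)\}$ is log-concave. Put
\[
J(h)=\inf_{v\in\R^n}\int e^{\langle v,y\rangle}h(y)\,dy.
\]
For a unit vector $u$ and $\kappa>0$, the restriction $h_1$ of $h$ to the
half-space $\langle u,y\rangle<b\kappa$ is again admissible. We claim that
\begin{equation}
J(h_1)\geq\P\{Z<\kappa\}\,J(h).\label{J}
\end{equation}
The integral of $e^{\langle v,y\rangle}h_1$ is finite and smooth in $v$, and it
tends to infinity with $\|v\|$. Let $v$ be its minimizer. Then the measure
$e^{\langle v,y\rangle}h_1\,dy$ has barycenter $0$.

Let $Y=\langle u,y\rangle/b$, where $y$ has density proportional to
$e^{\langle v,y\rangle}h$. Then
\[
J(h_1)\geq\P\{Y<\kappa\}\,J(h),\qquad\E[\,Y\mid Y<\kappa\,]=0.
\]
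By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave
\cite{pre}, the density of $Y$ is $\varphi$ times a log-concave function. Any such
variable has the law of $\Psi(\gamma)$ for an increasing $1$-Lipschitz map $\Psi$.
This is the one-dimensional case of Caffarelli's contraction theorem \cite{caf}.

If $\P\{Y<\kappa\}=1$, then (\ref{J}) holds. Otherwise,
$\P\{Y<\kappa\}=\Phi(a)$ with $\Psi(a)=\kappa$, and
\[
\kappa=\E[\,\Psi(a)-\Psi(\gamma)\mid\gamma<a\,]\leq\zeta(a).
\]
Thus $\P\{Z<\kappa\}\leq\Phi(a)$, which proves (\ref{J}).

Now let $h$ be the standard Gaussian density times $e^{-V}$. It is admissible,
and Jensen's inequality gives $J(h)\geq e^{-\E V(G)}$. Apply (\ref{J}) to each
half-space in turn, and then take $v=0$. \done

Next, we describe the penalty functions. We say that $W:\R^n\to[0,\infty)$ has
\textit{type} $\mu$ if $W(y)=\widetilde W(y,\|y\|^2)$, where $\widetilde W$ is
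convex on the set $\{(y,z):z\geq\|y\|^2\}$ and
\[
e^{-\mu t}\,\widetilde W(y,z)\leq\widetilde W(y,z+t)\leq\widetilde W(y,z),
\qquad t\geq0.
\]
A translation of $y$ extends to an affine map of $(y,z)$ that preserves
$z-\|y\|^2$. Therefore, type $\mu$ is preserved by translations, and also by
convergent sums and averages.

\begin{lemma}\label{lm:cut}
If $W$ has type $\mu$ and $N>0$, then there is a function $V$ such that
$\min(W,N)\leq V\leq W$ and $V(y)+\mu N\|y\|^2$ is convex.
\end{lemma}

\pf Put
\[
V(y)=\inf_{z\geq\|y\|^2}\big\{\widetilde W(y,z)+\mu N(z-\|y\|^2)\big\}.
\]
Then $V(y)+\mu N\|y\|^2$ is a partial infimum of a convex function over a convex
set, so it is convex. Taking $z=\|y\|^2$ gives $V\leq W$. The lower bound holds
since $We^{-t}+Nt\geq\min(W,N)$ for all $t\geq0$. \done

\textit{Steps and weights.} Fix a periodic covering of density $\vartheta$ with
radii in $R$. Also fix a number $\omega\in[0,1)$, over which we will average at
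the end. Divide the radii into the classes $[D^{\omega-\ell-1},D^{\omega-\ell})$,
$\ell\in\mathbb{Z}$, and give such a class the step size $D^{\omega-\ell+1}/n$.
List the classes that occur in the covering by decreasing radius, and let
$\sigma_1>\dots>\sigma_M$ be their step sizes. Here $M\leq n$, because
$w_g\leq\sqrt n$.

For a ball $B$ with center $p$ and radius $r$, let $i(B)$ be the number of its
class in this list, and put
\[
\tau_j=\frac{n\sigma_j}{r},\qquad
s_B(x)=\frac n2\left(\frac{\|x-p\|^2}{r^2}-1\right).
\]
Then $D<\tau_{i(B)}\leq D^2$ and $\tau_{j+1}\leq\tau_j/D$. Also, $x\notin B$ if
and only if $s_B(x)>0$.

Assign each class, together with its step and its balls, to the \textit{group}
$g$, where $g$ is the largest index such that the class meets $I_g$. The steps of
a group are consecutive, and the groups come in the order $k,k-1,\ldots,0$. Some
groups may be empty. If a step $j$ and a ball $B$ both belong to group $g$, then
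$n\sigma_j\leq D^2\max I_g$ and $r\geq\min I_g/D$. Thus,
\begin{equation}
\tau_j\leq w_gD^3.\label{tau}
\end{equation}

Let $Z_j$ be independent copies of $Z$. For each ball $B$, define
\[
X_j=(1+\eta)^2\tau_j\min(Z_j,2\sqrt n)-(1-\eta)\tau_j^2/2,\qquad i(B)\leq j\leq M,
\]
\[
T_j=\sum_{l>j}X_l,\qquad f_j^B(s)=\P\{T_j<s\},\qquad i(B)-1\leq j\leq M.
\]
The weight $f_j^B$ estimates the chance of avoiding $B$ in the steps after the
$j$-th one. We have $f_{j-1}^B(s)=\E f_j^B(s-X_j)$. Also,
$T_j\leq3D^2\sqrt n<\eta n$, so that $f_j^B(s)=1$ for $s\geq\eta n$. Put
\[
F_j(x)=\prod_{B:\,i(B)\leq j}f_j^B(s_B(x)).
\]
Then $F_0=1$. On the other hand, $F_M$ is the indicator of the uncovered set, and
so $F_M=0$.

The next lemma converts the initial weight of a ball into a penalty whose
integral is about the volume of that ball. Let
\[
\Delta(r,\omega)=\sum_{\ell\in\mathbb{Z}}
\min\left(D^{\omega+\ell}/r,\;r/D^{\omega+\ell}\right).
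\]
For every $r$, we have
\begin{equation}
\Delta(r,\omega)\leq3,\qquad\int_0^1\Delta(r,\omega)\,d\omega=\frac2{\ln D}.
\label{avg}
\end{equation}

\begin{lemma}\label{lm:psi}
For each ball $B$ of radius $r$, there is a convex decreasing function $\psi_B>0$,
with $\psi_B(s)=O_{n}(e^{-2s})$ as $s\to\infty$, that has the following
properties.

\smallskip
(a) The function $\psi_B(s_B(x))$ has type $3n/r^2$.

(b) If $\psi_B(s)\leq n$, then $f_{i(B)-1}^B(s)\geq e^{-\psi_B(s)}$.

(c) $\int\psi_B(s_B(x))\,dx\leq\left(1+C/D+C\Delta(r,\omega)\right)|B|$.
\end{lemma}

\pf Write $i=i(B)$, $\tau=\tau_i$, $\tau'=(1+\eta)^2\tau$ and
$c=(1-\eta)\tau^2/2-1/D$. Let $Q(t)=\P\{\tau'\gamma-c\geq t\}$. This function is
concave for $t\leq-c$ and convex for $t\geq-c$. Replace it on $t\leq-c$ by its
tangent at $-c$. This gives a convex decreasing function $Q_1\geq Q$. Define
\[
\chi(t)=e^{-\tau^2/10}\,e^{-3t/4}(1+e^t)^{-5/4},\qquad
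\psi_0=(1+1/D)Q_1+\chi,\qquad\psi_B(s)=\E\psi_0(s-T_i).
\]
Differentiation gives $3/4\leq-\chi'/\chi\leq2$ and $\chi''/\chi\geq9/16-5/16$.
Hence $\psi_0$ and $\psi_B$ are convex and decreasing. The decay of $\psi_B$
follows because $T_i$ is bounded.

(a) For $t\leq-c$, we have $-Q_1'\leq1/2\leq Q_1$. For $-c\leq t\leq5\tau^2$, the
estimate $\varphi(a)\leq(a+1)(1-\Phi(a))$, valid for $a\geq0$, gives $-Q'\leq6Q$.
For $t\geq5\tau^2$,
\[
-Q'(t)\leq\exp\{-t^2/(2\tau'^2)\}\leq e^{-2.4t}\leq\chi(t).
\]
Thus $-\psi_0'\leq6\psi_0$ everywhere, and so $-\psi_B'\leq6\psi_B$. Finally,
$s_B(x)$ is an affine function of $(x,\|x\|^2)$, in which $\|x\|^2$ has the
coefficient $n/(2r^2)$.

(b) By (\ref{Z}), we have $X_i\leq\tau'\max(\gamma,\tau/4)-c$, where
$Z_i=\zeta(\gamma)$. Also, $\tau'\tau/4-c\leq-\tau^2/5$. Put $f=f_{i-1}^B(s)$ and
$\beta=\P\{s-T_i\leq-\tau^2/5\}$. We obtain two bounds:
\[
1-f\leq\E Q(s-T_i)+\beta,\qquad1-f\leq\P\{\gamma>\tau/4\}+\beta\leq1/n+\beta.
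\]
For $t\leq-\tau^2/5$, we have $\chi(t)\geq e^{\tau^2/20}/3\geq n^2$. Therefore,
\[
\psi_B(s)\geq(1+1/D)\,\E Q(s-T_i)+n^2\beta.
\]
If $\psi_B(s)\leq n$, then $\beta\leq1/n$, and the second bound gives
$1-f\leq2/n$. Now the first bound gives $-\ln f\leq(1+1/D)(1-f)\leq\psi_B(s)$.

(c) The set $\{s_B\leq t\}$ has volume $(1+2t/n)_+^{n/2}|B|\leq e^t|B|$. Since
$\psi_B$ decreases to $0$,
\[
\frac1{|B|}\int\psi_B(s_B(x))\,dx\leq\int\psi_B(s)e^s\,ds=
\E e^{T_i}\int\psi_0(t)e^t\,dt.
\]
Here $\int Q(t)e^t\,dt=\exp\{\tau'^2/2-c\}\leq1+C/D$, because
$\eta\tau^2\leq1/D$. The tangent part of $Q_1$ adds at most $2e^{-c}$, and $\chi$
adds at most $Ce^{-\tau^2/10}$. For $j>i$, we have $\tau_j\leq D$, and
(\ref{mgf}) gives
\[
\E e^{X_j}\leq e^{3\eta\tau_j^2}\left(1+C\min(\tau_j,1/\tau_j)\right).
\]
We multiply these bounds and use $\Delta\leq3$. This gives
$\E e^{T_i}\leq1+C/D+C\Delta(r,\omega)$. \done

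Let $G_l$ be independent copies of $G$. The expected penalty of those balls in
group $g$ that remain after step $j$ is
\[
W_j^g(x)=\sum_{\substack{B\text{ in group }g\\ i(B)>j}}
\E\,\psi_B\Big(s_B\Big(x+\sum_{j<l<i(B)}\sigma_lG_l\Big)\Big).
\]
This sum is finite, since the covering is periodic and the terms have Gaussian
decay.

\begin{lemma}\label{lm:step}
Let step $j$ belong to group $g$, and let $x'=x+\sigma_jG$. For every $x$,
\[
\E\left[F_j(x')\,e^{-W_j^g(x')}\right]\geq
F_{j-1}(x)\,e^{-W_{j-1}^g(x)}-4e^{-N_g}.
\]
\end{lemma}

\pf Consider the event $\mathcal E=\{(1-\eta)n\leq\|G\|^2\leq4n\}$. By the
standard chi-square bounds, it fails with probability at most
$e^{-\eta^2n/4}+e^{-n/2}\leq2e^{-N_g}$.

First, take a ball $B$ with $i(B)\leq j$, so that $\tau_j\leq D^2$. Let $u_B$ be a
unit vector directed from $x$ to its center. Write $s=s_B(x)$ and
$\xi=\langle u_B,G\rangle$. Then
\[
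s_B(x')=s-\tau_j\xi\sqrt{1+2s/n}+\tau_j^2\|G\|^2/(2n).
\]
Let $\bar\xi$ be the point of $[0,2\sqrt n]$ nearest to $\xi$, and let
$\bar s=\min(s,\eta n)$. The function $s-\tau_j\bar\xi\sqrt{1+2s/n}$ increases for
$s\geq0$, since $\tau_j\bar\xi<n$. Hence, on $\mathcal E$,
\[
f_j^B(s_B(x'))\geq\hat f_B(\xi)\overset{\text{def}}{=}
f_j^B\big(\bar s-(1+\eta)\tau_j\bar\xi+(1-\eta)\tau_j^2/2\big).
\]
The function $\hat f_B$ is nonincreasing. It is identically $1$ when
$s\geq\eta n$, which holds for all but finitely many balls. Since $b\leq1+\eta$,
\begin{equation}
\E\hat f_B(bZ)\geq\E f_j^B(\bar s-X_j)=f_{j-1}^B(\bar s)=f_{j-1}^B(s).\label{one}
\end{equation}

Next, regard $W=W_j^g(x+\sigma_jG)$ as a function of $G$. By Lemma
\ref{lm:psi}(a) and (\ref{tau}), it has type $\mu=3w_g^2D^6/n$. Note that
\[
\mu N_g=3D^{-6}\leq\eta/2.
\]
Thus, Lemma \ref{lm:cut} with $N=N_g$ gives a function $V\leq W$ to which Lemma
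\ref{lm:gauss} applies, and $e^{-W}\geq e^{-V}-e^{-N_g}$. Using (\ref{one}), we
obtain
\begin{align*}
\E\left[F_j(x')e^{-W}\right]
&\geq\E\Big[e^{-V(G)}\prod_{i(B)\leq j}\hat f_B(\langle u_B,G\rangle)\Big]
-3e^{-N_g}\\
&\geq e^{-\E W}F_{j-1}(x)\prod_{i(B)=j}f_{j-1}^B(s_B(x))-3e^{-N_g}.
\end{align*}
Finally, let $S=\sum_{i(B)=j}\psi_B(s_B(x))$. By Lemma \ref{lm:psi}(b), the last
product is at least $e^{-S}$ when $S\leq n$. So it is always at least
$e^{-S}-e^{-n}$. It remains to note that $\E W+S=W_{j-1}^g(x)$. \done

\noindent\textit{Proof of Theorem \ref{th:low}.} Let $\langle\cdot\rangle$ denote
the average of a periodic function over its period. Let $U_g$ be the value of
$\langle F_j\rangle$ once the steps of the groups $k,\ldots,g$ have been made.
Then $U_{k+1}=1$ and $U_0=0$. Let $F^g$ and $W^g$ denote the functions $F_j$ and
$W_j^g$ just before the steps of group $g$, so that
$\langle F^g\rangle=U_{g+1}$. After the last step of this group, $W_j^g$ vanishes.

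We average Lemma \ref{lm:step} over $x$ and sum over the steps of group $g$. This
gives
\begin{equation}
U_g\geq\big\langle F^ge^{-W^g}\big\rangle-4ne^{-N_g},\label{group}
\end{equation}
which also holds for an empty group.

Define $a_{g+1}=L_g(N_0/2)$ for $g\geq0$, and $a_0=\exp\{N_0/2-1\}$. Then
$a_{g+1}=1+\ln a_g$ for all $g\geq0$. By (\ref{id}) and the bounds
$0\leq F^g\leq1$,
\[
a_{g+1}F^g\leq W^g+a_gF^ge^{-W^g}.
\]
Together with (\ref{group}), this yields
\[
a_{g+1}U_{g+1}-a_gU_g\leq\langle W^g\rangle+4na_ge^{-N_g}.
\]
Here $a_0e^{-N_0}\leq e^{-D/2}$, and $a_ge^{-N_g}\leq ne^{-D}$ for $g\geq1$. The
left sides telescope, and so
\[
L_k(N_0/2)=a_{k+1}\leq\sum_{g=0}^k\langle W^g\rangle+1/D.
\]
A Gaussian shift does not change the integral of a function. So, by Lemma
\ref{lm:psi}(c), the last sum is at most the density of our covering with each
ball counted $1+C/D+C\Delta(r,\omega)$ times. This holds for every $\omega$.
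Averaging over $\omega$ by (\ref{avg}), we obtain
\[
L_k(N_0/2)\leq(1+C/\ln D)\,\vartheta+1/D.
\]
Since $\vartheta\geq1$ and $\ln D=\sqrt{\ln n}$, the theorem follows. \done

\noindent\textit{Proof of Theorem \ref{th:m}.} We first record some properties of
the map $a\mapsto1+\ln a$ on $[1,\infty)$. It is increasing and $1$-Lipschitz, and
its iterates decrease to $1$. By induction, for $k\leq\ln^*n$ the number $L_k(n)$
exceeds the $k$-fold logarithm of $n$ by an amount in $[0,3]$. Applying this with
$k=\ln^*n-2$ and with $k=\ln^*n$, we get
\begin{equation}
1+\ln2\leq L_{\ln^*n}(n)\leq4.\label{star}
\end{equation}
In particular, $L_k(n)=1+o(1)$ uniformly over $k\geq k_0=\lfloor\ln\ln n\rfloor$.

Let $k=m-1\leq k_0$. We use Theorem \ref{th:low} with one-point intervals, and
Lemma \ref{lm:up}. These give
\[
\left(1-C/\sqrt{\ln n}\right)L_k\left(nD^{-12}/2\right)\leq\vartheta_n^{(m)}\leq
L_k(24n\ln n)+C/\ln n.
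\]
For $k=1$, this is the first claim. Both arguments of $L_k$ have logarithm
$\ln n+O(\sqrt{\ln n})$. Hence their values under $L_2$, and under every later
iterate, differ from those of $n$ by $O(1/\sqrt{\ln n})$. Since
$L_k(n)=O(\ln\ln n)$ for $k\geq2$, the second claim follows for $2\leq k\leq k_0$.
For larger $k$, we have $1\leq\vartheta_n^{(m)}\leq\vartheta_n^{(k_0+1)}=1+o(1)$.
\done

\noindent\textit{Proof of Theorem \ref{th:range}.} By monotonicity, we may again
assume that $k\leq k_0$. Then $q^k\geq\rho$ for large $n$, so Lemma \ref{lm:up}
gives the upper bounds. For the lower bounds, split $[\rho,1]$ into intervals with
\[
w_1=\dots=w_k=\sqrt n\,D^{-7},\qquad w_0=n^{\alpha/2}D^{7k}.
\]
Then $N_g=D^2$ for $g\geq1$, and $N_0=n^{1-\alpha-o(1)}$. Theorem \ref{th:low}
gives
\[
\vartheta\geq\left(1-C/\sqrt{\ln n}\right)L_k\big(n^{1-\alpha-o(1)}\big).
\]
This settles the cases $k=0,1$. Next,
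$L_2(n^{1-\alpha-o(1)})=L_2(n)+\ln(1-\alpha)+o(1)$, and one more logarithm reduces
the difference to $o(1)$. \done

\noindent\textit{Proof of Corollary \ref{cor}.} The numbers $d_k=L_k(n)-1$ satisfy
$d_{k+1}=\ln(1+d_k)$. Hence $1/d_{k+1}=1/d_k+1/2+O(d_k)$ whenever $d_k\leq3$.
Starting from (\ref{star}), we need $2/\delta+O(\ln(1/\delta))$ further iterations
to reach $d_k\leq\delta$. Now apply Theorem \ref{th:m}. For the second claim, apply
Theorem \ref{th:range} with $\alpha=1/2$, and use monotonicity in $\rho$. \done

\textit{Further directions.} The order of $\vartheta_n^{(1)}$ remains open. Our
inequality (\ref{group}) says nothing about uncovered fractions below $e^{-n}$,
whereas a superlinear bound would require such information. The same error term
causes the dependence on $\alpha$ in Theorem \ref{th:range}. We conjecture that
$\vartheta_n([n^{-\alpha/2},1])=n^{1+o(1)}$ for every fixed $\alpha\in(0,1)$, and
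that the upper bounds of Lemma \ref{lm:up} are also asymptotically exact for
$k=1,2$.

\begin{thebibliography}{99}
\bibitem{bukh} B. Bukh, J. Gao, X. Liu, O. Pikhurko and S. Sun, Covering
large-dimensional Euclidean spaces by random translates of a given convex body,
arXiv:2510.25685.

\bibitem{caf} L. A. Caffarelli, Monotonicity properties of optimal transportation
and the FKG and related inequalities, \textit{Comm. Math. Phys.} 214 (2000),
547--563.

\bibitem{cfr} H. S. M. Coxeter, L. Few and C. A. Rogers, Covering space with equal
spheres, \textit{Mathematika} 6 (1959), 147--157.

\bibitem{dor} D. Dorninger, On a conjecture of L. Fejes T\'oth and J. Moln\'ar
about circle coverings of the plane, \textit{Period. Math. Hungar.} (2019),
doi:10.1007/s10998-018-0254-z.

\bibitem{dum} I. Dumer, Covering spheres with spheres, \textit{Discrete Comput.
Geom.} 38 (2007), 665--679; revised version, arXiv:math/0606002.

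\bibitem{efr} P. Erd\H{o}s, L. Few and C. A. Rogers, The amount of overlapping in
partial coverings of space by equal spheres, \textit{Mathematika} 11 (1964),
171--184.

\bibitem{ftm} L. Fejes T\'oth and J. Moln\'ar, Unterdeckung und \"Uberdeckung der
Ebene durch Kreise, \textit{Math. Nachr.} 18 (1958), 235--243.

\bibitem{flo} A. Florian, \"Uberdeckung der Ebene durch Kreise, \textit{Rend. Sem.
Mat. Univ. Padova} 31 (1961), 77--86.

\bibitem{hk} S. Hoehner and G. Kur, On the optimality of random partial sphere
coverings in high dimensions, arXiv:2501.10607.

\bibitem{ksv} M. Krivelevich, B. Sudakov and V. H. Vu, Covering codes with improved
density, \textit{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.

\bibitem{mul} A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of
the weak simplex conjecture, arXiv:2607.14087.

\bibitem{nt} S. Nakamura and H. Tsuji, The Gaussian correlation inequality for
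centered convex sets and the case of equality, preprint, 2025.

\bibitem{oai} OpenAI, Translative covering densities of order $n\log n$, preprint,
2026, github.com/openai/math.

\bibitem{pre} A. Pr\'ekopa, On logarithmic concave measures and functions,
\textit{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{rog} C. A. Rogers, A note on coverings, \textit{Mathematika} 4 (1957), 1--6.

\bibitem{sid} Z. \v{S}id\'ak, Rectangular confidence regions for the means of
multivariate normal distributions, \textit{J. Amer. Statist. Assoc.} 62 (1967),
626--633.
\end{thebibliography}

\end{document}
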